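\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\pst}{\mbox{\raisebox{-0.01cm}{\scriptsize $\wedge$}\hspace{-4pt}\raisebox{0.16cm}{\tiny $\mid$}\hspace{2pt}}}
\newcommand{\st}{\mbox{\raisebox{-0.05cm}{$\circ$}\hspace{-0.13cm}\raisebox{0.16cm}{\tiny $\mid$}\hspace{2pt}}}
\newcommand{\bst}{\st^{\aleph_0}}
\newcommand{\Lp}{\mathbf{L}_{\mathrm{par}}}
\newcommand{\Lc}{\mathbf{L}_{\mathrm{cnt}}}
\newcommand{\Lu}{\mathbf{L}_{\mathrm{unc}}}
\newcommand{\oc}{{!}}
\newcommand{\wn}{{?}}
\newcommand{\op}[1]{\mathsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.} }{\ $\Box$\vspace{.1in}}

\title{The basic logics of the basic recurrences:\\ complexity and incomparability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the three logics obtained by combining $\neg,\wedge,\vee$ with one of the basic recurrences of computability logic. The logics of parallel recurrence and of countable branching recurrence are $\Pi^1_1$-complete, so neither has an effective axiomatization. Moreover, neither contains the other. The logic of uncountable branching recurrence, axiomatized by {\bf CL15}, is undecidable.
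\end{abstract}

\noindent {\em MSC}: primary: 03B47; secondary: 03B70; 03D35; 68Q10.

\medskip

\noindent {\em Keywords}: Computability logic; Game semantics; Recurrence operators; Undecidability

\tableofcontents

\section{Introduction}

{\em Computability logic} (CoL) reads formulas as games between a machine and its environment. It has three basic ways of making a game reusable: {\em parallel recurrence} $\pst$, {\em countable branching recurrence} $\bst$ and {\em uncountable branching recurrence} $\st$. We consider the formulas built from general atoms by $\neg,\wedge,\vee$, a recurrence $\oc$ and its dual $\wn$. Let $\Lp$, $\Lc$ and $\Lu$ be the sets of formulas that are valid when $\oc$ is read as $\pst$, $\bst$ and $\st$, respectively. {\bf Valid} always means uniformly valid: one machine wins under all interpretations of the atoms.

Japaridze \cite{Japsep} proved that these three sets are pairwise distinct. He showed that {\em short production} $P\wedge\oc(P\to P\wedge P)\to\oc P$ belongs to $\Lp$ only, and that {\em long production}, which has the additional hypothesis $\oc(P\vee P\to P)$, belongs to $\Lp$ and $\Lc$ but not to $\Lu$. He then axiomatized $\Lu$ by the cirquent calculus {\bf CL15} \cite{taming}. Xu and Liu \cite{XuC,XuP} proved that $\Lu$ is contained in both of the other logics.

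Those results do not say whether the three logics form a chain. Nor do they say whether $\Lp$ and $\Lc$ are recursively enumerable (r.e.), a question raised explicitly in \cite{XuC,XuP}, or whether {\bf CL15} is decidable.\footnote{The thesis \cite{Spadoni} offers a tentative argument for decidability. Clause 1 of Theorem \ref{main} excludes that conclusion for the unrestricted system.} We answer all of these questions.

\begin{theorem}\label{main} With completeness understood with respect to many-one reductions:
\begin{enumerate}
\item $\Lu$ is $\Sigma^0_1$-complete. Thus {\bf CL15} is undecidable.
\item $\Lp$ and $\Lc$ are $\Pi^1_1$-complete. Every set between $\Lp\cap\Lc$ and $\Lp\cup\Lc$ is $\Pi^1_1$-hard.
\item Some formula belongs to $\Lc$ but not to $\Lp$. Thus $\Lp$ and $\Lc$ are incomparable.
\end{enumerate}
\end{theorem}

Figure 1 adds these results, in its last two rows, to those of \cite{Japsep}. The formula of clause 3 appears there as the {\bf switch principle}. By clause 2, no effectively given collection of axioms and finitary rules can turn {\bf CL15} into a calculus for $\pst$ or $\bst$.

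\begin{center}
\begin{tabular}{lccc}
 & $\oc=\pst$ & $\oc=\bst$ & $\oc=\st$\\[3pt]
short production & {\em valid} & {\em invalid} & {\em invalid}\\
long production & {\em valid} & {\em valid} & {\em invalid}\\
switch principle & {\em invalid} & {\em valid} & {\em invalid}\\
the logic is & $\Pi^1_1$-complete & $\Pi^1_1$-complete & $\Sigma^0_1$-complete
\end{tabular}

\medskip
{\bf Figure 1}
\end{center}

All three clauses come from one translation of register programs into formulas. Several ingredients are borrowed. Analyzing validity through pairings of literals goes back to Blass \cite{Bla92} and to abstract resource semantics \cite{Cirq}. The counterstrategy in Lemma \ref{wiring} is that of \cite[Section 6]{Japsep} and \cite[Part II]{taming}, and our way of answering replications is patterned on \cite[Section 5]{Japsep}. Instructions were represented by reusable implications in the undecidability proof for linear logic \cite{LMSS}. Lists of fresh names are a familiar way of storing counters in Petri nets with data, and the connection between unbounded choice and $\Pi^1_1$ is classical \cite{AP}.

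The zero tests of \cite{LMSS} are not available here. We have no additives, and we do have weakening, in whose presence linear logic is decidable \cite{Kop}. The new ingredients are an exact zero test based on coverings of Cantor space, a formula that lets the environment choose an arbitrary number under both $\pst$ and $\bst$, and a formula that lets the machine revise a decision under $\bst$ but not under $\pst$.

We assume the basic notions of CoL, as presented in the first ten sections of \cite{Japfin}. The branching recurrences are defined as in \cite[Section 2]{Japsep}. The later, simplified definitions are equivalent to these \cite{Japface,XuC}.

\section{Copies, wirings and models: preliminaries}\label{s2}

The {\bf copies} of $A$ in $\pst A$ are the conjuncts of $A\wedge A\wedge\ldots$. A play of $\bst A$ begins with one copy. When the environment splits a leaf $w$, we regard $w0$ as the old copy and $w1$ as its {\bf clone}, a new copy with the same past. The runs along essentially finite bit strings are exactly the runs in the copies that appear at finite times. So the machine wins $\bst A$ iff it wins in all of these copies. The game $\st A$ has the same legal runs, but here every thread counts as a copy. In a corecurrence the roles of the players are exchanged.

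For runs $\Gamma,\Delta$, write $\Gamma\leq\Delta$ if $\Delta$ is a $\top$-delay of $\Gamma$. This means that each player makes the same sequence of moves in both runs, and that whenever the $n$th $\top$-move follows the $m$th $\bot$-move in $\Gamma$, it does so in $\Delta$. Equivalently, $\Gamma$ is a $\bot$-delay of $\Delta$. The relation $\leq$ is a preorder. The definition of a {\bf static} game (see \cite[Section 2]{XuC}) says that the $\top$-won runs and the $\bot$-illegal runs are closed upward under $\leq$, and the $\top$-illegal runs are closed downward. Atoms are interpreted as static games, which we may take to be constant.

It is convenient to write the formula under study as $\neg H$, with $H$ in negation normal form. As usual, $E\to F$ abbreviates $\neg E\vee F$. In a play of $\neg H$ with branching recurrences, the machine does the cloning at the $\oc$'s of $H$ and the environment does it at the $\wn$'s.

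An {\bf unfolding} of $H$ is obtained from its parse tree by recursively giving each $\oc$-node and each $\wn$-node a nonempty set of copies of its argument as children. It is {\bf wide} if each $\wn$-node has infinitely many children. In the {\bf standard} unfolding, all sets of copies are indexed by $\mathbb N$. We call the leaves {\bf literals}. A literal $P$ is a {\bf $P$-source}, and a literal $\neg P$ is a {\bf $P$-sink}.

A {\bf wiring} is a set of pairwise disjoint {\bf links}, each consisting of a source and a sink with the same atom. The two are called {\bf partners}. We shall assign a truth value to the atom of each literal separately, and call a source or sink {\bf true} when its {\em atom} is true. A {\bf model} of a wiring is such an assignment with two properties:
\begin{itemize}
\item the partner of a true source is true;
\item the root is true when $\oc$ is evaluated as conjunction and $\wn$ as disjunction.
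\end{itemize}

A legal run $\Gamma$ of $\neg H$ determines an unfolding, made of the copies present in that run. Each literal $L$ with atom $P$ carries a run $\Gamma_L$ of $P$, where we reverse the labels if $L$ is a source. Given an interpretation, call $L$ true if $\Gamma_L$ is $\top$-won. Then the machine loses $\Gamma$ exactly when the root is true.

The machine {\bf synchronizes} a source $L$ and a sink $M$ by copying the environment's moves from each to the other. It can begin this at any time if it has not yet moved in either, by first copying the moves already made. Synchronization ensures $\Gamma_L\leq\Gamma_M$. Hence $M$ is true if $L$ is, and the machine is not the first to move illegally. Consequently, {\em a machine that synchronizes the links of a wiring without models wins.} The next lemma is a converse.

\begin{lemma}\label{wiring}
If $\neg H$ belongs to $\Lp$, $\Lc$ or $\Lu$, then some wide unfolding of $H$ has a wiring without models. If $\neg H\in\Lp$, then the standard unfolding has an r.e.\ wiring without models.
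\end{lemma}

\begin{proof}
Let an HPM $\cal H$ be a uniform solution of $\neg H$. We interpret atoms by enumeration games. In these, the legal moves are the natural numbers, and the winner depends only on the two sets of numbers played by the two players.

The environment acts in rounds, one for each step of $\cal H$. With branching recurrences, in each round it splits every current leaf of every $\wn$ of $H$, and then plays a number in each current literal. With $\pst$, in round $n$ it plays a number in each of the first $n$ literals of the standard unfolding. Every number it plays is new to the whole run. The resulting run $\Gamma$ is legal, does not depend on the winning conditions, and has a wide unfolding. The environment plays different sets of numbers in different literals.

Let the content of $L$ be the pair consisting of the set of $\top$-moves and the set of $\bot$-moves of $\Gamma_L$. No two sources have the same content, and no two sinks do. Link a source and a sink when they have the same atom and the same content. This is a wiring.

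Suppose it has a model. Make false every sink that has no true partner. The root stays true, and now partners have equal values. Interpret each atom $P$ as the enumeration game won by $\top$ exactly at the contents of the true literals with atom $P$. The truth values arising from $\Gamma$ are then those of the model, so $\cal H$ loses. This is a contradiction.

With $\pst$, the run $\Gamma$ is computable, and the environment plays each number in at most one literal. Link a source and a sink with the same atom whenever the first move of $\cal H$ in each is a number that the environment plays in the other. This is an r.e.\ wiring. It includes the previous one, so it has no model either.
\end{proof}

\section{Wirings without models simulate register programs}\label{s3}

A {\bf program} $\pi$ has registers $1,\ldots,k$ and finitely many labels. It starts at a label $\iota$ with all registers equal to $0$. Each label $p$ carries one of the following instructions, where $q,r\neq p$:
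\begin{itemize}
\item $\op{halt}$;
\item $\op{add}(i,q)$: add $1$ to register $i$ and go to $q$;
\item $\op{test}(i,q,r)$: if register $i$ is $0$, go to $q$; otherwise subtract $1$ from it and go to $r$;
\item $\op{choose}(i,q)$: add an arbitrary natural number to register $i$ and go to $q$;
\item $\op{switch}(q,r)$: go to $q$ or to $r$.
\end{itemize}
The first three are {\bf deterministic}. The last is used only in Section \ref{s7}.

For a $\op{choose}$ at $p$ we introduce auxiliary labels $p_1,p_2,p_3$ and call $p_1$ an {\bf entry}. For a $\op{switch}$ at $p$ we introduce $p_1,p_2$ and call both entries. There is an atom $S_p$ for each label, auxiliary or not. There are also {\bf data atoms} $R^b_{p,i}$, $Z^b$, $E^{ab}$ and $C_i$, where $a,b$ always range over $\{0,1\}$. All these atoms are distinct, except that for a $\op{switch}$ at $p$ we identify $R^b_{p_2,i}$ with $R^b_{p_1,i}$.

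The idea is that a register holds a Boolean variable, whose two values are carried by the $R$-atoms. The variables form a tree, and the number stored is the depth of the variable. The $Z$-atoms describe the root and the $E$-atoms describe the edges. The $C$-atoms check that a step has been carried out for all values of the variables.

Fix distinct labels $p,q$ and a register $i$. Write $R^b$ for $R^b_{p,i}$ and $C$ for $C_i$. Write $N^b$ for $\oc R^b_{q,i}$ if $q$ is an entry, and for $R^b_{q,i}\wedge R^b_{q,i}$ otherwise. The five {\bf operations} on register $i$ are
\[
\begin{array}{ll}
\op{keep}: & \bigwedge_b\,(R^b\wedge R^b\to N^b\wedge C),\\[3pt]
\op{pass}: & \bigwedge_b\,(R^b\to N^b\wedge C),\\[3pt]
\op{zero}: & \bigwedge_b\,(R^b\wedge R^b\wedge Z^b\to N^b\wedge C),\\[3pt]
\op{dec}: & \bigwedge_a\,\bigl((R^0\wedge E^{a0})\vee(R^1\wedge E^{a1})\to N^a\wedge C\bigr),\\[3pt]
\op{inc}: & \bigvee_b\,\bigl(N^b\wedge\bigwedge_a(R^a\to\oc E^{ab}\wedge C)\bigr).
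\end{array}
\]
A {\bf block} with {\bf continuation} $\Phi$ is a formula
\[
[p,o,q]\Phi\ =\ O_1\wedge\ldots\wedge O_k\wedge\Bigl(\bigwedge_i(C_i\vee C_i\vee C_i\vee C_i)\to\Phi\Bigr),
\]
where $O_i$ is an operation on register $i$. If $o$ is $\op{keep}$ or $\op{pass}$, all $O_i$ are of that kind. If $o$ is $\op{zero}_i$, $\op{dec}_i$ or $\op{inc}_i$, then $O_i$ is of the indicated kind and the others are $\op{keep}$.

The instruction at $p$ is translated into the following {\bf rules}:
\[
\begin{array}{ll}
\op{halt}: & \neg S_p;\\[4pt]
\op{add}(i,q): & S_p\to[p,\op{inc}_i,q]S_q;\\[4pt]
\op{test}(i,q,r): & S_p\to[p,\op{zero}_i,q]S_q,\qquad S_p\to[p,\op{dec}_i,r]S_r;\\[4pt]
\op{choose}(i,q): & S_p\to[p,\op{keep},p_1]\wn S_{p_1},\qquad S_{p_1}\to[p_1,\op{pass},p_2]S_{p_2},\\[2pt]
 & S_{p_2}\to[p_2,\op{pass},q]S_q\ \vee\ [p_2,\op{pass},p_3](\neg A\wedge S_{p_3}),\\[2pt]
 & S_{p_3}\to[p_3,\op{inc}_i,p_2]S_{p_2};\\[4pt]
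\op{switch}(q,r): & S_p\to[p,\op{keep},p_1]W_p,\\[2pt]
 & S_{p_1}\to[p_1,\op{pass},q]S_q,\qquad S_{p_2}\to[p_2,\op{pass},r]S_r.
\end{array}
\]
Here, with $J$ abbreviating $K\vee(\neg D\wedge S_{p_2})$,
\begin{equation}\label{W}
W_p\ =\ \oc(X\vee Y\to G\wedge D)\ \wedge\ \bigl((X\wedge J)\vee(Y\wedge J)\bigr)\ \wedge\ (K\vee K\to\neg G\wedge S_{p_1}).
\end{equation}
The letters $A,D,G,K,X,Y$, and $T$ below, are further atoms. Each rule has a single $S$-sink, its {\bf head}. A rule with two blocks is a {\bf fork}. Finally, put
\[
B_0\ =\ S_\iota\wedge\bigvee_b\Bigl(\oc Z^b\wedge\bigwedge_i(R^b_{\iota,i}\wedge R^b_{\iota,i})\Bigr),
\]
\begin{equation}\label{H}
H_\pi\ =\ B_0\ \wedge\ T\ \wedge\ \oc\bigl(T\to A\wedge(T\vee T)\bigr)\ \wedge\bigwedge_{\rho\ \mathrm{a\ rule}}\oc\rho .
\end{equation}

For the rest of this section, fix an unfolding of $H_\pi$ and a wiring on it. Blocks now mean occurrences of blocks in the unfolding. The sources that are children of a node $\oc R^b_{q,i}$, $\oc Z^b$ or $\oc E^{ab}$ are {\bf persistent}.

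A {\bf trail} is a sequence $s_0,B_1,s_1,B_2,s_2,\ldots$, either infinite or ending in some $s_n$, of the following kind. The source $s_0$ is the $S$-source of $B_0$. Each $s_{j-1}$ is linked to the head of a rule copy, $B_j$ is a block of that copy, and $s_j$ is an $S$-source in $B_j$. A head has at most one partner, so a trail can be traced backward in only one way. Thus no trail visits a rule copy twice, and two trails that visit the same rule copy agree up to that point.

Let $\Omega=\{0,1\}^{\mathbb N}$, with the uniform measure and with coordinates $x_0,x_1,\ldots$. Write $[x=b]$ for the set of points whose coordinate $x$ equals $b$. Along a trail, we attach a clopen subset of $\Omega$ to each data source, its {\bf extent}, and to each data sink, its {\bf input}. The sources in the $b$th disjunct of $B_0$ have extent $[x_0=b]$. For $j\geq1$ we proceed in three steps.
\begin{itemize}
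\item The input of an $R$-, $Z$- or $E$-sink of $B_j$ is the extent of its partner if it has a partner in $B_0,\ldots,B_{j-1}$. Otherwise it is empty.
\item A data source of $B_j$ in the consequent of an implication gets the value of the antecedent, computed from the inputs with $\cap$ and $\cup$. In the $b$th disjunct of $\op{inc}$ this value is intersected with $[x_j=b]$, and the sources of $N^b$ get $[x_j=b]$ itself.
\item The input of a $C$-sink of $B_j$ is the extent of its partner if it has a partner in $B_0,\ldots,B_j$. Otherwise it is empty.
\end{itemize}
The block $B_j$ is {\bf sound} if, for each $i$, the inputs of its four $C_i$-sinks cover $\Omega$. The trail is {\bf regular} if each $B_j$ with $j\geq1$ is sound and, when $B_j$ belongs to a fork, the other block of the fork would be sound in its place.

We say that register $i$ {\bf holds} the coordinate $y$ after $B_j$ if, for both $b$, the $R^b$-sources of $B_j$ for that register have extent $[y=b]$. Similarly, $B_j$ {\bf reads} $y$ from register $i$ if its $R^b$-sinks for that register have input $[y=b]$. After $B_0$, every register holds $x_0$.

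\begin{lemma}\label{exact}
Let $B_j=[p,o,q]\Phi$ be a block of a regular trail, and let $i$ be a register. Then $B_j$ reads some $y\in\{x_0,\ldots,x_{j-1}\}$ from $i$, register $i$ holds some $y'$ after $B_j$, and the following are true.
\begin{enumerate}
\item If $p$ is not an entry, $i$ holds $y$ after $B_{j-1}$. If $p$ is an entry, $i$ holds $y$ after some earlier block that contains $\oc R^0_{p,i}$.
\item For $\op{keep}$ and $\op{pass}$, $y'=y$. For $\op{zero}$, $y'=y=x_0$. For $\op{inc}$, $y'=x_j$ and the $E^{ab}$-sources have extent $[y=a]\cap[x_j=b]$; we then call $y$ the {\bf parent} of $x_j$ and write $y=x_j^-$. For $\op{dec}$, $y$ has a parent and $y'=y^-$.
\item All $R$-, $Z$- and $E$-sinks of $B_j$ have partners in $B_0,\ldots,B_{j-1}$. All $C$-sources of $B_j$ have partners in $B_j$. All nonpersistent $R$-sources of $B_{j-1}$ have partners in the rule copy containing $B_j$.
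\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. By clause 3 for the earlier blocks, their $C$-sources have no partners in $B_j$. Soundness therefore implies that
\begin{equation}\label{cover}
\mbox{\em the extents of the $C_i$-sources of $B_j$ cover $\Omega$.}
\end{equation}

Suppose $p$ is an entry, so that the operation is $\op{pass}$. The input of the sink $R^b$ is empty or is $[y_b=b]$, where $i$ holds $y_b$ after a block as in clause 1. By (\ref{cover}), both inputs are nonempty and $y_0=y_1$. This gives clauses 1 and 2.

Suppose $p$ is not an entry, and let $i$ hold $y$ after $B_{j-1}$. The $R^b_{p,i}$-sources are nonpersistent, and those preceding $B_{j-1}$ have partners in earlier rule copies. So each sink $R^b$ of $B_j$ has input $[y=b]$ or $\emptyset$.

For $\op{keep}$ and $\op{pass}$, the two extents in (\ref{cover}) lie in $[y=0]$ and $[y=1]$, respectively. For $\op{inc}$, the four extents lie in the four sets $[y=a]\cap[x_j=b]$. For $\op{zero}$, the two extents lie in the sets $[y=b]\cap[x_0=b]$, which cover $\Omega$ only if $y=x_0$. In all these cases an empty input would make one of the extents empty and contradict (\ref{cover}). Clauses 1 and 2 follow.

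For $\op{dec}$, let $I_{ab}$ be the value of $R^b\wedge E^{ab}$. The four sets $I_{ab}$ cover $\Omega$. The input of $E^{ab}$ is empty or has the form $[u^-=a]\cap[u=b]$, so each $I_{ab}$ has measure at most $1/4$. Hence each has measure exactly $1/4$. Thus no input is empty, and
\[I_{ab}=[u_{ab}^-=a]\cap[u_{ab}=b]\subseteq[y=b]\]
for some coordinate $u_{ab}$. If $a\neq b$, this inclusion forces $u_{ab}=y$. The set $I_{bb}$ must then be the remaining half of $[y=b]$. So $I_{ab}=[y^-=a]\cap[y=b]$ for all $a,b$, and the sources of $N^a$ have extent $[y^-=a]$.

It remains to prove clause 3. We have shown that no $R$-, $Z$- or $E$-input is empty, which is its first assertion. In every case the extents in (\ref{cover}) are nonempty and pairwise disjoint. Soundness therefore requires all these sources to have partners in $B_j$. Finally, if $B_{j-1}$ has nonpersistent $R$-sources, it has two for each atom $R^b_{p,i}$, and the rule containing $B_j$ has two sinks with that atom. Both sinks have partners in $B_{j-1}$ by the argument above, applied to both blocks in the case of a fork. So both sources are used.
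\end{proof}

Let the {\bf value} of a register be the number of parent steps from the coordinate it holds to $x_0$. By Lemma \ref{exact}, a regular trail executes deterministic instructions correctly. At a $\op{choose}(i,q)$ it adds $1$ to register $i$ for each passage through $p_3$. Its only freedom to depart from the program is at an entry, where a register may revert to the value it had at an earlier visit to the same instruction.

We next consider the atom $A$. Let $t_\epsilon$ be the source forming the conjunct $T$ of (\ref{H}). If $t_\sigma$ is linked to the sink of a copy of $T\to A\wedge(T\vee T)$, denote the three sources of that copy by $a_\sigma,t_{\sigma0},t_{\sigma1}$. Tracing links backward shows that different bit strings give different copies. The {\bf weight} of an $A$-sink is $2^{-|\sigma|}$ if it is linked to $a_\sigma$, and $0$ if it is linked to no such source.

Suppose a finite trail ends in a child $s$ of a node $\wn S_{p_1}$. The {\bf loop} of $s$ is the maximal continuation of this trail that takes the second block at every fork. Its $A$-sinks, in order, are the {\bf slots} of $s$. Different children of the node have disjoint sets of slots.

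\begin{lemma}\label{light}
Let $n\geq0$ and $\varepsilon>0$. For all but at most $2n/\varepsilon$ children $s$ of such a node, the first $n$ slots of $s$ (all of them, if there are fewer) have total weight less than $\varepsilon$.
\end{lemma}

\begin{proof}
For $n=0$ there are no exceptions. For $n>0$, each exception has a slot linked to some $a_\sigma$ with $2^{|\sigma|}\leq n/\varepsilon$. There are fewer than $2n/\varepsilon$ such strings $\sigma$.
\end{proof}

Now consider an occurrence of $W_p$. The disjuncts of its middle conjunct are its {\bf sides}, which we name $X$ and $Y$ after their first sources. For a side $V$, let $U_V$ be the copy of $X\vee Y\to G\wedge D$ that contains the partner of the source $V$, if there is a partner. This copy may lie anywhere in the unfolding. The occurrence is {\bf joined} if $U_X$ and $U_Y$ exist and coincide.

The $S_{p_2}$-source on side $V$ is {\bf safe} if the $D$-sink on that side has no partner in $U_V$. The $S_{p_1}$-source is {\bf safe} if, for some side $V$, the $G$-sink has no partner in $U_V$. These conditions hold vacuously when $U_V$ does not exist. Since a literal has at most one partner,
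\begin{equation}\label{safe}
\mbox{\em if $W_p$ is joined, one of its $S_{p_2}$-sources is safe; otherwise its $S_{p_1}$-source is safe.}
\end{equation}

A trail is {\bf good} if it satisfies three conditions:
\begin{itemize}
\item it is regular;
\item the $A$-sinks in its blocks have total weight less than $1$;
\item at most one of its blocks has a continuation $W_p$, and it leaves that block by a safe source.
\end{itemize}

\begin{lemma}\label{extend}
Suppose the wiring has no model. Then:
\begin{enumerate}
\item There is no infinite good trail.
\item The last source of any finite good trail is linked to the head of a rule copy, and every block of that copy is sound when appended to the trail.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a trail that violates one of the clauses. If it is infinite, or if its last source has no partner, let $\alpha\in\Omega$ be arbitrary. Otherwise append an unsound block $B$, without a further $S$-source, and choose $i$ and $\alpha$ so that $\alpha$ lies in no input of a $C_i$-sink of $B$. By the condition on weights, there is an infinite bit string $\beta$ such that no $A$-sink of the original trail is linked to an $a_\sigma$ with $\sigma$ a prefix of $\beta$.

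Declare exactly the following sources true:
\begin{itemize}
\item the sources $s_j$ of the trail;
\item the data sources of $B_0$ and of the blocks of the trail, including $B$, whose extents contain $\alpha$;
\item the existing $t_\sigma$ and $a_\sigma$ with $\sigma$ a prefix of $\beta$;
\item if the original trail passes through $W_p$, and side $V$ witnesses safety: the source $V$, the two sources of $U_V$ if it exists, and, if the trail leaves by $S_{p_1}$, the $K$-source on side $V$.
\end{itemize}
Declare a sink true iff it has a true partner. We check that this is a model.

The first three conjuncts of (\ref{H}) are true by construction. A rule copy that the trail does not visit has a false head, so it is true. It suffices to show that each block of the trail is true.

An $R$-, $Z$- or $E$-sink of such a block is true iff its input contains $\alpha$. For the original blocks this follows from Lemma \ref{exact}(3). For $B$ it holds because there are no later blocks, and no source of $B$ has the atom of such a sink of $B$. By the definition of extents, all operations in these blocks are therefore true. The last conjunct of $B$ is true because its $C_i$-sinks are false.

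In the other blocks the continuation is true. This is clear for $S_q$ and $\wn S_{p_1}$. For $\neg A\wedge S_{p_3}$ it follows from the choice of $\beta$. In $W_p$, the first conjunct is true because only $U_V$ can have a true antecedent. If the trail leaves by $S_{p_2}$, then the $D$-sink on side $V$ and both $K$-sinks are false. If it leaves by $S_{p_1}$, then the $K$-source on side $V$ is true and the $G$-sink is false. In either case side $V$ and the third conjunct are true.

We have obtained a model, contrary to the hypothesis.
\end{proof}

\section{Terminating programs yield valid formulas}\label{s4}

\begin{lemma}\label{win}
Suppose $\pi$ has no $\op{switch}$ and no infinite computation. Then $\neg H_\pi\in\Lp\cap\Lc$. If $\pi$ has no $\op{choose}$ either, then also $\neg H_\pi\in\Lu$.
\end{lemma}

\begin{proof}
We describe an EPM, first for $\bst$. At each moment it has finitely many links, and it synchronizes all of them. At each $\oc$ of $H_\pi$ it keeps one copy in reserve and never moves or makes links inside it. It obtains a {\bf new copy} by cloning the reserve. A literal is {\bf unused} if it is unlinked and its past contains no moves by the machine.

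The machine dovetails the following tasks. It returns to every unfinished task infinitely often and grants permission between steps.

\begin{description}
\item[Task (i):] For an unlinked $S_p$-source $s$ that ends a trail, take a new copy of the rule with head $S_p$. For a $\op{test}$, take the rule that agrees with the value of the register on this trail. Link $s$ to the head, and make the following links for each block of the copy.
\begin{itemize}
\item Link the $R$-sinks to distinct sources with the same atoms in the block containing $s$ (in $B_0$ if $s=s_0$). Use new copies if these sources are persistent.
\item Link each $Z^b$-sink to a new copy from $\oc Z^b$.
\item If the block decrements a register holding $x_l$, link each $E^{ab}$-sink to a new copy from the $\oc E^{ab}$ of block $B_l$ of the trail.
\item Link the $C_i$-sources of the block to distinct $C_i$-sinks of the same block.
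\end{itemize}
\item[Task (ii):] For an unlinked $t_\sigma$, link it to the sink of a new copy of $T\to A\wedge(T\vee T)$.
\item[Task (iii):] For a child $s$ of a node $\wn S_{p_1}$ that ends a trail, reserve a number $n$ not reserved before. Wait until all $a_\sigma$ with $|\sigma|=n$ exist and $s$ has $2^n$ unused slots. Then link these sources to these slots. This is done once for each $s$.
\end{description}
With the links of Task (i), the inputs and extents are those listed in Lemma \ref{exact}, and the $C_i$-extents of each block partition $\Omega$. So all trails are regular. Moreover, each block reads what the preceding block holds, even at an entry.

Suppose the environment clones a source $s$ that ends a trail. The machine responds at once. Let $\cal D$ be the finite set of rule copies that trails visit after $s$. The machine clones every member of $\cal D$, and every persistent source outside $\cal D$ that has a partner in $\cal D$. A link with one end in $\cal D$ has as its other end a literal in $\cal D$, the source $s$, one of these persistent sources, or some $a_\sigma$. Links of the first three kinds are reproduced between the clones. Their synchronization can continue, because both ends inherit their pasts. Links of the fourth kind are not reproduced. All old links are kept.

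The clones get tasks of their own. In particular, Task (iii) starts afresh for the clone of $s$ and for every child of a $\wn$-node in the cloned rule copies. If one move of the environment clones several sources, the machine treats those with longer trails first. Cloning inside a reserve needs no response.

Consider the unfolding and the wiring at the end of a legal play. Every finite trail is present at a finite stage and has the form prescribed by Task (i), so its last source has a partner. All $a_\sigma$ exist and all loops are infinite. When Task (iii) starts for $s$, only finitely many slots of $s$ have been used, and no other task uses its slots. So that task is completed.

Suppose this wiring has a model. By induction on $n$, some $t_\sigma$ with $|\sigma|=n$ is true, and hence so is $a_\sigma$. Therefore
\begin{equation}\label{slot}
\mbox{\em every loop has a true slot.}
\end{equation}
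We construct an infinite trail and a point $\alpha=(\alpha_0,\alpha_1,\ldots)$ of $\Omega$ such that each $s_j$ is true, and each data source of $B_j$ whose extent contains $\alpha$ is true. The extents in $B_j$ depend only on $x_0,\ldots,x_j$, so $\alpha$ can be chosen one coordinate at a time.

Let $\alpha_0$ be the index of a true disjunct of $B_0$. Given a true $s_{j-1}$, the rule copy linked to it has a true head. So it is not a halting rule, and it has a true block $B_j$. If $B_j$ contains $\op{inc}$, let $\alpha_j$ be the index of a true disjunct of that operation. Otherwise let $\alpha_j=0$. The $R$-, $Z$- and $E$-sinks of $B_j$ whose inputs contain $\alpha$ are true. Hence so are its data sources whose extents contain $\alpha$. By soundness, $B_j$ has a true $C_i$-sink for every $i$, so its continuation is true. Choose a true $S$-source $s_j$ in it.

All continuations on this trail are true, so all its $A$-sinks are false. By (\ref{slot}), it leaves every loop that it enters. It thus describes an infinite computation of $\pi$, which is impossible. So the wiring has no model, and the machine wins.

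For $\pst$, new copies are available without cloning, and all children of a $\wn$-node exist from the start. The machine dovetails Tasks (i)--(iii) over all of them, and the same verification applies.

Finally, if $\pi$ has no $\op{choose}$, then $H_\pi$ contains no $\wn$. Passing from $\bst$ to $\st$ then keeps the legal runs and can only add conjuncts to the unfolding of $H_\pi$. So the strategy for $\bst$ still wins.
\end{proof}

\section{The logic of uncountable branching recurrence is undecidable}\label{s5}

Let $\pi$ have only deterministic instructions. If it halts, then $\neg H_\pi\in\Lu$ by Lemma \ref{win}.

Conversely, suppose that $\neg H_\pi\in\Lu$ and that $\pi$ does not halt. Lemma \ref{wiring} gives a wiring without models. The trail consisting of $s_0$ alone is good. By Lemma \ref{exact}, every good trail follows the computation of $\pi$, so it never reaches a halting label. No block contains $A$ or $W_p$, so Lemma \ref{extend}(2) extends every finite good trail to a longer one. We obtain an infinite good trail, contradicting Lemma \ref{extend}(1).

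Thus $\pi$ halts iff $\neg H_\pi\in\Lu$. The halting problem for register programs started with zero registers is $\Sigma^0_1$-complete \cite{Minsky}. By \cite{taming}, $\Lu$ is exactly the set of formulas provable in {\bf CL15}, so it is r.e. This proves clause 1 of Theorem \ref{main}.

\section{The logics of parallel and countable branching recurrences are $\Pi^1_1$-complete}\label{s6}

Fix a uniformly computable sequence of nonempty trees $\mathbb T_e\subseteq\mathbb N^{<\omega}$ such that the set of $e$ for which $\mathbb T_e$ has no infinite branch is $\Pi^1_1$-complete \cite[Chapter 16]{Rogers}. Code finite sequences $\tau$ effectively by numbers $\#\tau$, with $0$ coding the empty sequence.

The program $\pi_e$ has $\op{choose}(2,q)$ at its initial label $\iota$, and all its other instructions are deterministic. Started at $q$ with values $(\#\tau,n,0,\ldots,0)$, it halts if $\tau n\notin\mathbb T_e$. Otherwise it returns to $\iota$ with values $(\#(\tau n),0,\ldots,0)$. Such a program can be computed from $e$.

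\begin{lemma}\label{hard}
If $\mathbb T_e$ has no infinite branch, then $\neg H_{\pi_e}\in\Lp\cap\Lc$. If it has one, then $\neg H_{\pi_e}\notin\Lp\cup\Lc$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{win}. For the second, let $f$ be an infinite branch, and suppose that the formula belongs to one of the two logics. By Lemma \ref{wiring}, some wide unfolding has a wiring without models. Write $c_l$ for the tuple $(\#(f(0)\ldots f(l-1)),0,\ldots,0)$.

We build a trail that arrives at $\iota$ infinitely often, each time with values of the form $c_l$. Between its $h$th and $(h+1)$st arrivals it will gain weight less than $2^{-h-1}$. The first arrival is $s_0$, with values $c_0$.

Suppose the trail has been built up to the $h$th arrival. Let $c_{l_1},\ldots,c_{l_h}$ be the values at the arrivals so far, and put $n=\max\{f(l_1),\ldots,f(l_h)\}$. By Lemma \ref{extend}(2), we may append the block containing $\wn S_{\iota_1}$. This node has infinitely many children. By Lemma \ref{light}, we may choose one whose first $n$ slots have total weight less than $2^{-h-1}$.

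Continue through this child and the rule for the entry. By Lemma \ref{exact}(1), the values are now $c_l$ for some $l\in\{l_1,\ldots,l_h\}$, because all registers except the first were $0$ at every arrival. Take the second block of the fork $f(l)\leq n$ times, and then take the first block. The total weight stays below $1/2$, so Lemma \ref{extend}(2) justifies each of these steps. We reach $q$ with $f(l)$ in register 2. The deterministic part of the program then leads back to $\iota$ with values $c_{l+1}$.

The resulting infinite trail is regular and has total weight at most $1/2$. It is therefore good, contradicting Lemma \ref{extend}(1).
\end{proof}

For the upper bound, we have to replace the quantifier over interpretations by a quantifier over countable objects.

\begin{lemma}\label{upper}
$\Lp$ and $\Lc$ are $\Pi^1_1$.
\end{lemma}

\begin{proof}
The class $\Pi^1_1$ is closed under number quantifiers. So it suffices to show that ``the HPM $\cal H$ is not a uniform solution of $\neg H$'' is $\Sigma^1_1$ in $\cal H$ and $H$. We claim that this statement is equivalent to the existence of the following data:
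\begin{itemize}
\item a computation branch of $\cal H$, spelling a run $\Gamma$;
\item for each atom, a nonempty prefix-closed set of positions, regarded as its legal positions;
\item if $\Gamma$ is then legal, truth values for the nodes of its unfolding.
\end{itemize}
The data must satisfy two conditions:
\begin{description}
\item[(a)] For each atom, among finite runs, the $\top$-illegal ones are closed downward under $\leq$ and the $\bot$-illegal ones are closed upward.
\item[(b)] Either $\Gamma$ is $\top$-illegal, or all of the following hold: $\Gamma$ is legal, the values obey the truth tables, the root is true, and there are no true $L$ and false $M$ with the same atom such that $\Gamma_L\leq\Gamma_M$.
\end{description}
For $\pst$ and $\bst$ the unfolding is countable, with nodes named by finite addresses. So the data can be coded by a real, and the conditions are arithmetical.

If $\cal H$ loses under some interpretation, the data exist because the atoms are static. Conversely, suppose the data are given. First, (a) extends to infinite runs. Indeed, let $\Delta\leq\Theta$ with $\Theta$ $\top$-illegal. Take a finite prefix $\Delta'$ of $\Delta$ that contains the counterparts of all moves in the shortest illegal prefix of $\Theta$. Let $\Theta'$ be the subsequence of $\Theta$ formed by the counterparts of the moves of $\Delta'$. Then $\Delta'\leq\Theta'$, and $\Theta'$ is $\top$-illegal. Hence so are $\Delta'$ and $\Delta$. The case of $\bot$ is symmetric.

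Now let $\top$ win a run $\Delta$ of an atom $P$ iff $\Delta$ is $\bot$-illegal, or $\Gamma$ is legal and $\Gamma_L\leq\Delta$ for some true $L$ with atom $P$. By (a), no $\top$-illegal run is won by $\top$, so this defines a game. Its $\top$-won runs are closed upward, so it is static. If $\Gamma$ is legal, then by (b) these games give the literals their prescribed values. In either case of (b), $\cal H$ loses $\Gamma$.
\end{proof}

Lemmas \ref{hard} and \ref{upper} prove clause 2 of Theorem \ref{main}.

\section{Countable branching recurrence validates a principle that parallel recurrence does not}\label{s7}

Let $\mathbb K$ be the set of $e$ such that the $e$th Turing machine halts on empty input. Let $\pi^*$ be the following program.
\begin{itemize}
\item At $\iota$ it executes $\op{choose}(1,p)$. Call the chosen number $e$.
\item At $p$ it executes $\op{switch}(q,r)$.
\item From $q$ it runs deterministically, and halts iff $e\in\mathbb K$.
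\item At $r$ it chooses a number $t$ into register 2. It then runs deterministically, and halts iff the $e$th Turing machine does {\em not} halt within $t$ steps.
\end{itemize}
It never returns to $\iota$, $p$ or $r$. The {\bf switch principle} is the formula $\neg H_{\pi^*}$.

All computations from $q$ terminate iff $e\in\mathbb K$, and all computations from $r$ terminate iff $e\notin\mathbb K$. So the machine needs to steer the program to $q$ in the first case and to $r$ in the second. Cloning will allow it to steer toward $r$ at first and change its mind once.

\begin{lemma}\label{yes}
$\neg H_{\pi^*}\in\Lc$.
\end{lemma}

\begin{proof}
We extend the strategy of Lemma \ref{win}. When Task (i) adds a block containing $W_p$, the machine puts that occurrence in its {\bf first mode}. It takes a new copy $U$ from the first conjunct of (\ref{W}) and links the sources $X$ and $Y$ to the two sinks of $U$. It links the $G$-source of $U$ to the $G$-sink, and the two $K$-sources to the two $K$-sinks. All $D$-literals stay unused.

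As a further task, it runs the $e$th Turing machine, where $e$ is the value of register 1 on the trail. If that machine halts, the occurrence is put in its {\bf second mode}, as follows. The copy $U$ is cloned to $U'$. The source $Y$ is from now on linked to the $Y$-sink of $U'$ instead of that of $U$. This sink has the same past, so synchronization continues. The $D$-source of $U$ is linked to the $D$-sink on side $X$, and the $D$-source of $U'$ to the $D$-sink on side $Y$. This is possible because all four are unused. The other links stay as they are.

All these links lie inside one rule copy, so they are reproduced when that copy is cloned. A cloned occurrence in the first mode gets its own task of running the Turing machine. Each occurrence changes mode at most once. Hence there is a final wiring, in which an occurrence is in the second mode iff its $e$ belongs to $\mathbb K$.

Suppose this wiring has a model, and construct a trail as in Lemma \ref{win}. It leaves the first loop with some value $e$ and reaches a true occurrence of $W_p$. Let $V$ be a true side of it.

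If $e\notin\mathbb K$, then $U$ has a true antecedent, so the $G$-sink is true. By the third conjunct of (\ref{W}), both $K$-sinks are false, and hence so are both $K$-sources. Thus the $S_{p_2}$-source on side $V$ is true, and we continue through it to $r$.

If $e\in\mathbb K$, then the copy linked to the source $V$ has a true $D$-source, so the $D$-sink on side $V$ is true. Thus the $K$-source on that side is true, and therefore so is the $S_{p_1}$-source. We continue through it to $q$.

In both cases the construction yields an infinite computation from a configuration that has none. So there is no model, and the machine wins.
\end{proof}

\begin{lemma}\label{no}
$\neg H_{\pi^*}\notin\Lp$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{wiring}, the standard unfolding has an r.e.\ wiring without models. No trail visits a $\op{choose}$ or $\op{switch}$ instruction twice, so registers on regular trails keep their values at entries. By Lemma \ref{extend}(2), $s_0$ leads to a sound block containing $\wn S_{\iota_1}$. Let $s$ range over the children of this node.

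Call $s$ {\bf $e$-marked} if some trail through $s$ takes the second block of the fork exactly $e$ times, then takes the first block, and next reaches a joined occurrence of $W_p$. Finitely many links witness this property, so it is r.e.\ in $s$ and $e$. Call $s$ {\bf $e$-light} if its first $e$ slots have total weight less than $1/2$. By Lemma \ref{light}, at most $4e$ children are not $e$-light.

Let $s$ be $e$-light. By Lemma \ref{extend}(2), the route just described exists as far as a sound block containing $W_p$. It is unique, and register 1 has value $e$ at its end. We claim that this $W_p$ is joined iff $e\notin\mathbb K$.

Suppose it is not joined and $e\notin\mathbb K$. By (\ref{safe}), we can leave it by the safe $S_{p_1}$-source. We then follow the nonterminating computation from $q$ and obtain an infinite good trail.

Suppose it is joined and $e\in\mathbb K$, with halting time $t$. By (\ref{safe}), we can leave it by a safe $S_{p_2}$-source and proceed to $r$. By Lemma \ref{light}, the $\wn$-node reached there has a child whose first $t$ slots have total weight less than $1/2$. Through that child we put $t$ into register 2, and then follow the nonterminating computation. Again we obtain an infinite good trail.

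Both cases contradict Lemma \ref{extend}(1), which proves the claim. So an $e$-light child is $e$-marked iff $e\notin\mathbb K$. Since there are infinitely many children,
\[e\notin\mathbb K\quad\mbox{iff}\quad\mbox{more than $4e$ children are $e$-marked}.\]
The right-hand side is r.e., whereas the complement of $\mathbb K$ is not.
\end{proof}

Short production belongs to $\Lp$ but not to $\Lc$ \cite{Japsep}. Together with Lemmas \ref{yes} and \ref{no}, this proves clause 3 and completes the proof of Theorem \ref{main}.

\end{document}
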